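\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Zg}{\ensuremath{\mathscr{Z}}}
\newcommand{\Zm}{\ensuremath{\mathscr{Z}_m}}
\newcommand{\Zcm}{\ensuremath{\mathscr{Z}_{cm}}}

\title[Recognizing Lie groups by zero-dimensional subgroups]{Recognizing Lie groups by their zero-dimensional subgroups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dikranjan and Shakhmatov proved that a group whose closed metrizable zero-dimensional subgroups are all discrete is a Lie group, provided that it is

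(i) locally $\omega$-bounded, or

(ii) abelian, locally minimal and locally precompact, or

(iii) almost connected, locally minimal, precompact and sequentially complete.

\noindent We give short proofs of these three theorems in their full form. The structure theory of compact connected groups is replaced by a sequence of commuting elements, obtained from Iwasawa's theorem on compact normal subgroups. The proof of (iii) also covers connected locally precompact groups, which answers a question of Dikranjan and Shakhmatov.
\end{abstract}

\maketitle

{\em Throughout, group topologies are Hausdorff, and Lie groups are real and finite-dimensional, with any number of components.}

We write $e$ for the identity of a group $G$, $c(G)$ for its identity component, $Z(G)$ for its center, and $C_G(L)$ for the centralizer in $G$ of a set $L$. The circle group is $\T=\R/\mathbb{Z}$. A space is {\em zero-dimensional} if its clopen sets form a base, and a compact zero-dimensional (equivalently, compact totally disconnected) group is {\em profinite}. Completions and Cauchy sequences refer to the two-sided uniformity. A topological group $G$ is called:
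\begin{itemize}
\item {\em locally $\omega$-bounded} if $e$ has an open neighbourhood $U$ such that every countable subset of $\overline U$ has compact closure;
\item {\em (locally) precompact} if its completion is (locally) compact;
\item {\em sequentially complete} if all Cauchy sequences in $G$ converge;
\item {\em almost connected} if $c(G)$ is open;
\item {\em locally minimal} \cite{MP} if $e$ has a neighbourhood $V$ that is not a neighbourhood of $e$ in any strictly coarser Hausdorff group topology.
\end{itemize}

We use Pontryagin duality and elementary Lie theory freely. In particular, a Lie group is metrizable, its closed subgroups are Lie groups, and it has {\em no small subgroups}: some neighbourhood of $e$ contains no non-trivial subgroup.

\section{Three conditions on zero-dimensional subgroups}

Compact groups containing no copy of the $p$-adic integers, for any prime $p$, were studied by Dikranjan and Prodanov \cite{DP} in the abelian case and by Dikranjan and Stoyanov \cite{DSt} in general. Such groups need not be Lie groups. Dikranjan and Shakhmatov \cite{DS} therefore introduced stronger restrictions.

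\begin{definition}
A topological group satisfies
\begin{itemize}
\item[\Zg] if all its closed zero-dimensional subgroups are discrete;
\item[\Zm] if all its closed metrizable zero-dimensional subgroups are discrete;
\item[\Zcm] if all its metrizable profinite subgroups are finite.
\end{itemize}
\end{definition}

Each condition passes to closed subgroups. Zero-dimensional Lie groups are discrete and compact discrete groups are finite, so
\begin{equation}\label{easy}
\text{Lie}\ \to\ \Zg\ \to\ \Zm\ \to\ \Zcm.
\end{equation}
The problem is to reverse these implications under compactness-like assumptions.

\section{Main results}

The following are the three main theorems of \cite{DS}, namely Theorems 3.2, 3.5 and 3.9 there. (We follow the numbering of the arXiv version.)

\begin{theorem}\label{A}
If $G$ is locally $\omega$-bounded, then each of \Zg, \Zm\ and \Zcm\ is equivalent to $G$ being a Lie group.
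\end{theorem}

\begin{theorem}\label{B}
If $G$ is abelian, locally minimal and locally precompact, then each of \Zg\ and \Zm\ is equivalent to $G$ being a Lie group. If $G$ is also sequentially complete, then so is \Zcm.
\end{theorem}

\begin{theorem}\label{C}
If $G$ is almost connected, locally minimal, precompact and sequentially complete, then each of \Zg, \Zm\ and \Zcm\ is equivalent to $G$ being a compact Lie group.
\end{theorem}

We obtain Theorem \ref{C} from a more general statement. Its connected case answers \cite[Question 9.1]{DS} positively.

\begin{theorem}\label{D}
Let $G$ be a locally minimal, locally precompact, sequentially complete group with finitely many connected components. If $G$ satisfies \Zcm, then $G$ is a Lie group.
\end{theorem}

Theorem \ref{A} is proved in Section \ref{sec:A}, and the other three in Section \ref{sec:BC}.

The original proofs \cite[Sections 4--7]{DS} refine the structure theory of compact connected groups, using covering groups and permutations of simple factors. They also invoke Lee's supplement theorem, Davis's topological decomposition of locally compact groups, and results of Guran and Arhangel'skii on $\aleph_0$-bounded groups. None of these is needed here. Beyond the standard material mentioned above, we quote only the three classical facts at the start of Section \ref{sec:structure}.

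The main simplification is Lemma \ref{commuting}, which picks commuting elements along a chain of compact normal subgroups. It reduces connected groups to abelian ones, and it also yields the normal subgroup needed for Theorem \ref{D}. The passage to locally $\omega$-bounded groups then comes down to the descending chain condition in compact Lie groups. Steps that follow earlier work are credited where they occur.

\section{Dense subgroups of abelian Lie groups}

This section is needed only for Theorem \ref{B}. The statement and the induction on dimension come from \cite[Section 4]{DS}. We replace the construction of clopen boxes given there by an openness argument. The passage from an open restriction to density in the kernel is the one in the Sulley--Grant lemma \cite{Su,Gr}.

\begin{proposition}\label{dense}
If a dense subgroup $G$ of an abelian Lie group $K$ satisfies \Zm, then $G=K$.
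\end{proposition}

\begin{proof}
We use induction on $d=\dim K$. A discrete subgroup is closed, so we may assume that $G$ is not discrete. Then $d\ge1$, and $G$ is not zero-dimensional by \Zm.

The open subgroup $c(K)\cong\R^m\times\T^{d-m}$ has a covering homomorphism onto $\T^d$. As $\T^d$ is divisible, it extends to a homomorphism $(\chi_1,\dots,\chi_d)\colon K\to\T^d$, which is a local homeomorphism. Suppose that for each $i$ there is a neighbourhood $V$ of $0$ such that $\chi_i(G\cap V)$ has empty interior in $\T$. Then one small open $V$ serves for all $i$, and $G\cap V$ embeds in the zero-dimensional space $\prod_i\chi_i(G\cap V)$. Being regular and homogeneous, $G$ is then zero-dimensional, a contradiction.

So for some $\chi=\chi_i$ all the sets $\chi(G\cap V)$ have interior points. Taking differences, we see that they are all neighbourhoods of $0$ in $\T$. In particular, $\chi(G)=\T$.

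Let $N=\ker\chi$, a Lie group of dimension $d-1$. Take $x\in N$ and a neighbourhood $V$ of $0$ in $K$. By density there is $g\in G\cap(x+V)$ so close to $x$ that $\chi(g)=\chi(v)$ for some $v\in G\cap V$. Then $g-v\in G\cap N\cap(x+V-V)$. Thus $G\cap N$ is dense in $N$. It is closed in $G$, so it satisfies \Zm, and $N\subseteq G$ by induction. Together with $\chi(G)=\T$, this gives $G=K$.
\end{proof}

\section{Metrizable subgroups of locally compact non-Lie groups}\label{sec:structure}

For a locally compact group $K$, let $\LL(K)$ be the family of compact normal subgroups $L$ such that $K/L$ is a Lie group.

\begin{fact}[van Dantzig, Gleason, Yamabe; see {\cite[2.3.1 and 4.6]{MZ}}]\label{GY}
Every locally compact group has an open subgroup $K$ with $K/c(K)$ compact. If $K$ is locally compact and $K/c(K)$ is compact, then every neighbourhood of $e$ contains a member of $\LL(K)$.
\end{fact}

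\begin{fact}[Iwasawa {\cite[Theorem 2]{Iw}}]\label{Iw}
If $L$ is a compact normal subgroup of a connected locally compact group $K$, then $K=L\cdot C_K(L)$.
\end{fact}

\begin{fact}[{\cite[Chapter I, \S1.2, Proposition 1]{Se}}]\label{section}
If $N$ is a closed normal subgroup of a profinite group $P$, then the quotient map $P\to P/N$ has a continuous section (not necessarily a homomorphism).
\end{fact}

A proper closed subgroup of a compact Lie group has smaller dimension, or the same dimension and fewer components. Hence:
\begin{equation}\label{dcc}
\text{\em a compact Lie group has no strictly decreasing sequence of closed subgroups.}
\end{equation}

Our first lemma records routine consequences of Fact \ref{GY}.

\begin{lemma}\label{small}
Let $K$ be locally compact with $K/c(K)$ compact, and let $A$ be a closed subgroup of $K$.
\begin{itemize}
\item[(a)] If $A$ is a Lie group, then every neighbourhood of $e$ contains some $L\in\LL(K)$ with $A\cap L=\{e\}$.
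\item[(b)] If $A\cap L=\{e\}$ for some $L\in\LL(K)$, then $A$ is a Lie group.
\item[(c)] If $K$ is not a Lie group, then every $L_0\in\LL(K)$ begins a strictly decreasing sequence $L_0\supsetneq L_1\supsetneq\cdots$ in $\LL(K)$. In particular, $L_0$ is infinite.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) holds because $A$ has no small subgroups. In (b), the map $K\to K/L$ is closed because $L$ is compact, so it embeds $A$ as a closed subgroup of $K/L$. For (c), note that $L_n\ne\{e\}$, and pick $x\in L_n\setminus\{e\}$. Since $K/L_n$ has no small subgroups, any sufficiently small $L_{n+1}\in\LL(K)$ lies in $L_n$ and misses $x$.
\end{proof}

\begin{lemma}\label{commuting}
Let $L_0\supsetneq L_1\supsetneq\cdots$ be compact normal subgroups of a connected locally compact group $K$, and let $L=\bigcap_nL_n$. Then $L_0\cap C_K(L)$ contains a compact abelian group that is not a Lie group.
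\end{lemma}

\begin{proof}
By Fact \ref{Iw}, every coset of $L_{n+1}$ meets $C_K(L_{n+1})$. So there is $a_n\in L_n\setminus L_{n+1}$ centralizing $L_{n+1}$. For $m>n$ we have $a_m\in L_{n+1}$, so $a_m$ commutes with $a_n$. The closed subgroup $A$ generated by all the $a_n$ is therefore an abelian subgroup of the compact group $L_0\cap C_K(L)$. The groups $A\cap L_n$ decrease strictly, so $A$ is not a Lie group by \eqref{dcc}.
\end{proof}

The next lemma is a standard duality argument; compare \cite[Lemma 6.1]{DS}.

\begin{lemma}\label{abelian}
A compact abelian group $A$ that is not a Lie group has an infinite profinite subgroup.
\end{lemma}

\begin{proof}
The dual $X$ of $A$ is not finitely generated. Let $F$ be the free subgroup generated by a maximal independent subset of $X$. Then $X/2F$ is torsion. It is infinite, since otherwise $F$ would have finite rank and finite index in $X$. The dual of $X/2F$ is the required subgroup of $A$.
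\end{proof}

The following result, and the idea of using generators that converge to $e$, are taken from Hern\'andez, Hofmann and Morris \cite[Section 3]{HHM}. We include a direct proof.

\begin{lemma}\label{profinite}
An infinite profinite group $P$ has an infinite closed metrizable subgroup.
\end{lemma}

\begin{proof}
Let $N$ be the intersection of a strictly decreasing sequence of open normal subgroups. Then $P/N$ is infinite, compact and metrizable, so it contains a convergent sequence of distinct points. Lifting it by Fact \ref{section} and translating, we get distinct points $x_n\to e$ in $P$. Let $Q$ be the closed subgroup they generate. A continuous homomorphism from $Q$ to a finite symmetric group is determined by its values at the $x_n$, and almost all these values are trivial. So there are only countably many such homomorphisms. They separate the points of $Q$, and hence embed $Q$ in a countable product of finite groups.
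\end{proof}

We can now prove the locally compact case of Theorem \ref{A}.

\begin{theorem}\label{lc}
A locally compact group $K$ that is not a Lie group has an infinite metrizable profinite subgroup.
\end{theorem}

\begin{proof}
Passing to an open subgroup, we may assume that $K/c(K)$ is compact. By Lemma \ref{profinite}, it suffices to find an infinite profinite subgroup.

If $c(K)$ is a Lie group, Lemma \ref{small}(a) gives $L\in\LL(K)$ with $L\cap c(K)=\{e\}$. Then $L$ is totally disconnected, and it is infinite by Lemma \ref{small}(c).

Otherwise, Lemma \ref{small}(c) gives a strictly decreasing sequence in $\LL(c(K))$, and Lemmas \ref{commuting} and \ref{abelian} finish the proof.
\end{proof}

Local minimality gives information only about normal subgroups, so we need a normal version of this theorem. For compact connected groups, normal subgroups of prescribed weight were obtained from the structure theory in \cite[Proposition 2.2]{HHM}.

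\begin{proposition}\label{normal}
Let $K$ be a locally compact group with finitely many components. If $K$ is not a Lie group, then it has a compact metrizable normal subgroup $M$ that is not a Lie group.
\end{proposition}

\begin{proof}
The subgroup $c(K)$ is open of finite index, and its center $Z=Z(c(K))$ is closed and normal in $K$.

\smallskip
{\em Case 1: $Z$ is not a Lie group.} By Theorem \ref{lc}, $Z$ contains an infinite metrizable profinite group $P$. Since $c(K)$ centralizes $P$, there are only finitely many conjugates $P_1,\dots,P_r$ of $P$ in $K$, and they all lie in the abelian group $Z$. Then $M=P_1\cdots P_r$ is a normal subgroup of $K$. It is compact and metrizable as a continuous image of $P^r$, and it is not a Lie group as it contains $P$.

\smallskip
{\em Case 2: $Z$ is a Lie group.} By Lemma \ref{small}, choose $L_0\supsetneq L_1\supsetneq\cdots$ in $\LL(K)$ with $L_0\subseteq c(K)$ and $L_0\cap Z=\{e\}$. Put
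\[
L=\bigcap_nL_n\qquad\text{and}\qquad M=L_0\cap C_K(L).
\]
Then $M$ is compact and normal in $K$. It is not a Lie group, by Lemma \ref{commuting} applied to $c(K)$. An element of $M\cap L$ centralizes both $L$ and $C_{c(K)}(L)$, so it lies in $Z$ by Fact \ref{Iw}. Hence $M\cap L\subseteq L_0\cap Z=\{e\}$, and $M$ embeds in the metrizable group $\prod_nK/L_n$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

By \eqref{easy}, we need only show that a locally $\omega$-bounded group $G$ satisfying \Zcm\ is a Lie group. Let $U$ be as in the definition of local $\omega$-boundedness; note that $\overline U$ is countably compact. As in \cite[Lemma 6.7]{DS}, the aim is to show that $\{e\}$ is a $G_\delta$-set.

Every neighbourhood $V$ of $e$ contains a closed $G_\delta$-subgroup, namely $\bigcap_nV_n$ for symmetric open neighbourhoods $V_n\subseteq V$ of $e$ with $V_{n+1}^2\subseteq V_n$. Suppose that $\{e\}$ is not a $G_\delta$-set. Then every closed $G_\delta$-subgroup contains a point $x\neq e$, and it can be made smaller by intersecting it with a closed $G_\delta$-subgroup missing $x$. This gives closed subgroups $U\supseteq N_0\supsetneq N_1\supsetneq\cdots$. Pick $a_n\in N_n\setminus N_{n+1}$, and let $B$ be the closed subgroup generated by the $a_n$. As the closure of a countable subset of $U$, the group $B$ is compact, so it is a Lie group by Theorem \ref{lc}. But the groups $B\cap N_n$ decrease strictly, contrary to \eqref{dcc}.

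Thus $\{e\}=\bigcap_n\overline{U_n}$ for some open neighbourhoods $U\supseteq U_0\supseteq U_1\supseteq\cdots$ of $e$. For any open $W\ni e$, the closed sets $\overline{U_n}\setminus W$ decrease and have empty intersection, so one of them is empty by countable compactness. Hence $G$ is first countable, and therefore metrizable. Now $\overline U$ is compact, and $G$ is a Lie group by Theorem \ref{lc}. \qed

\section{Proofs of Theorems \ref{B}, \ref{C} and \ref{D}}\label{sec:BC}

In this section $G$ is locally minimal and locally precompact, and $K$ is its locally compact completion. Directly from the definition of sequential completeness,
\begin{equation}\label{seq}
\text{\em if $G$ is sequentially complete and $M\le K$ is metrizable, then $G\cap M$ is closed in $M$.}
\end{equation}
We also need the easy half of the local minimality criterion of \cite{ACDD}.

\begin{lemma}\label{essential}
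There is a neighbourhood $W$ of $e$ in $K$ such that every compact normal subgroup $N\subseteq W$ of $K$ with $G\cap N=\{e\}$ is trivial.
\end{lemma}

\begin{proof}
Let $V$ witness local minimality of $G$, and choose $W$ with $G\cap W^2\subseteq V$. For $N$ as in the statement, the map $q\colon K\to K/N$ induces a coarser Hausdorff group topology on $G$, in which $V\supseteq G\cap WN$ is a neighbourhood of $e$. So this topology is the original one. If $x\in N$ and a net $(g_\alpha)$ in $G$ converges to $x$, then $q(g_\alpha)\to q(e)$. Hence $g_\alpha\to e$, and $x=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{easy}, we must show that $G$ is a Lie group if it satisfies \Zm, or if it is sequentially complete and satisfies \Zcm. We begin as in \cite[Lemma 7.2]{DS}.

Suppose that the abelian group $K$ is not a Lie group, and take an infinite metrizable profinite subgroup $P$ of $K$ by Theorem \ref{lc}. The open subgroups of $P$ contained in $W$ are non-trivial and form a base at the identity of $P$. Each meets $G$ non-trivially by Lemma \ref{essential}. So $G\cap P$ is a non-discrete closed metrizable zero-dimensional subgroup of $G$. If $G$ is sequentially complete, then $G\cap P$ is also compact by \eqref{seq}. In both cases we have a contradiction.

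Thus $K$ is a Lie group. Now $G=K$, by Proposition \ref{dense} in the first case and by \eqref{seq} in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The closures of the components of $G$ cover $K$, so $K$ has finitely many components. Suppose that $K$ is not a Lie group, and take $M$ from Proposition \ref{normal}. By \eqref{seq}, the group $G\cap M$ is compact, so it is a Lie group by Theorem \ref{lc}. Lemma \ref{small}(a) gives $L\in\LL(K)$ with $L\subseteq W$ and $G\cap M\cap L=\{e\}$. Then $M\cap L=\{e\}$ by Lemma \ref{essential}, so $M$ is a Lie group by Lemma \ref{small}(b). This is a contradiction. Hence $K$ is a Lie group, and $G=K$ by \eqref{seq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An open subgroup of a precompact group has finite index, so $G$ has finitely many components. If $G$ satisfies \Zcm, then it is a Lie group by Theorem \ref{D}. Being complete and precompact, it is compact. The other implications follow from \eqref{easy}.
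\end{proof}

\section{Two examples}

\begin{remark}
Under the Continuum Hypothesis, ``finitely many connected components'' cannot be weakened to ``almost connected'' in Theorem \ref{D}. This is shown by the group in \cite[Example 3.1(ii)]{DS}.
\end{remark}

\begin{remark}
It matters that Proposition \ref{normal} works with $Z(c(K))$ rather than $Z(K)$. Let $K=\widehat{\Q}\rtimes\{\pm1\}$, where $-1$ acts by inversion on the dual $\widehat\Q$ of the discrete group $\Q$. Since $\widehat\Q$ is connected and torsion-free, $K$ is a compact almost connected non-Lie group with trivial center, and the commutator subgroup of $c(K)$ is trivial. So the auxiliary Theorem 5.5 in the arXiv version of \cite{DS}, which would make this commutator subgroup an infinite product of non-trivial groups, needs the hypothesis that $Z(c(K))$ is a Lie group. Case 1 of Proposition \ref{normal} covers the remaining situation, and Theorem \ref{C} holds as originally stated.
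\end{remark}

\end{document}
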